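\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem-non}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\KL}{D_{\mathrm{KL}}}
\newcommand{\LIM}{\lim_{R\to\infty}\limsup_{n\to\infty}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\av}{av}

\title{Limiting entropy of spectrally independent processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend M\'esz\'aros's limiting entropy theorem from determinantal measures to all spectrally independent measures, and show that tightness of the correlations of bounded order is necessary and sufficient for its conclusion. We also prove a dimension-free maximum entropy principle: up to a vanishing error per site, a spectrally independent measure has the largest entropy among all measures with the same $k$-site marginals. As applications, such measures can be learned in polynomial time, and the sofic entropy of an invariant Pfaffian measure is the same for all sofic approximations.
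\end{abstract}

\maketitle

\section{Introduction}

Let $V$ and $A$ be finite sets, and let $X=(X_i)_{i\in V}$ be a random element of $A^V$ with law $\mu$. We call $\mu$ \emph{$\eta$-spectrally independent} if
\begin{equation}\label{SI}
\Var\Big(\sum_{i\in V} f_i(X_i)\Big)\le (1+\eta)\sum_{i\in V}\Var f_i(X_i)
\end{equation}
for all functions $f_i:A\to\mathbb{R}$, and the same holds after conditioning on the values at any set of sites. This condition comes from the theory of Markov chains \cite{ALO,CE}. It holds for determinantal measures, for the uniform measure on the bases of any matroid, for measures with a sector-stable generating polynomial \cite{AASV}, and for many Gibbs measures, such as the hard-core model in the uniqueness regime \cite{ALO}. Our subject is the Shannon entropy $H(\mu)$ of such measures when $V$ is large.

Lyons \cite{treeent} proved that the normalized logarithm of the number of spanning trees converges along Benjamini--Schramm convergent sequences of connected graphs. M\'esz\'aros \cite{Mes} showed that this is an instance of a theorem on determinantal measures: if a sequence of projection matrices is locally convergent and tight, then the entropy per site converges to the \emph{random order entropy} of the limit. His proof uses the description of conditioning by subspaces and a rank-nullity theorem for the trace. We show that inequality \eqref{SI} can replace all of this linear algebra.

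Let $G_n$ be finite graphs of uniformly bounded degree on vertex sets $V_n$, and let $\mu_n$ be a probability measure on $A^{V_n}$.

\begin{theorem-non}
Suppose that the measures $\mu_n$ are $\eta$-spectrally independent and that $(G_n,\mu_n)$ converges locally. Then $H(\mu_n)/|V_n|$ converges to the random order entropy of the limit if and only if the sequence is tight.
\end{theorem-non}

The full statement is Theorem \ref{main}. Local convergence means that the ball around a random vertex, together with the marginal of $\mu_n$ on it, converges in distribution. Tightness means that for each fixed $k$, the correlations between such a ball and sets of $k$ sites do not escape to infinity. Both conditions concern only marginals of bounded size. We assume no Hamiltonian, no Markov property, no monotonicity and no lower bound on conditional probabilities.

Our second theorem involves no graph. It says that marginals of bounded size always determine the entropy per site, whether or not we have tightness.

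\begin{theorem-non}
Let $\mu$ be $\eta$-spectrally independent, and let $\nu$ be any measure that has the same marginals as $\mu$ on all sets of at most $k$ sites. Then
\[H(\nu)\le H(\mu)+\varepsilon_k|V|,\]
where $\varepsilon_k=k^{-1/(1+\eta)+o(1)}$ depends only on $k$, $\eta$ and $|A|$.
\end{theorem-non}

Equivalently, every spectrally independent measure is within relative entropy $\varepsilon_k|V|$ of the Gibbs measures with $k$-body interactions. For example, the probabilities that sets of at most $k$ elements lie in a uniform random basis of a matroid determine the number of bases up to a factor $e^{\varepsilon_k|V|}$.

Here is the idea of the proofs. As in \cite{BCKL,Mes}, we reveal the sites in a random order. It is then enough to understand the conditional law of one site given a random subset of density $t$. Marginals of bounded size give access only to the Taylor coefficients at $t=0$. In general these say nothing about larger $t$: a good error correcting code reveals no information below its threshold. We show that spectral independence implies unique continuation in $t$. After a change of time, the logarithm of the norm of any conditional expectation is convex. So information that vanishes to infinite order at $t=0$ vanishes for all $t<1$.

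This convexity is a discrete counterpart of a theorem of Klartag and Putterman \cite{KP} on log-concave measures under the heat flow. Its use for polynomial approximation in that setting is due to Bizeul and Klartag; see \cite{Gauss}. For discrete measures, low-degree approximation through localization schemes is studied in \cite{CGMV}, and related estimates on high dimensional expanders appear in \cite{GK,GLL}. We prove the version that we need, and we do not claim this mechanism as new. Our contribution is the two theorems on entropy. Outside the determinantal case, the closest results on the random order formula that we know of are those of Austin and Podder \cite{AP} and Alpeev \cite{Alp}, which concern Gibbs measures under mixing or uniqueness assumptions.

The first theorem applies to every spectrally independent Markov random field. It also applies to Pfaffian measures, which are the laws of occupation numbers in quasi-free fermionic states. They include the determinantal measures, but they have neither a conserved particle number nor negative association, and both are used in \cite{Mes}. We deduce that the sofic entropy of an invariant Pfaffian measure equals its random order entropy.

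\medskip
\textbf{Structure of the paper.} Section \ref{sec2} contains the definitions and the precise statements. The unique continuation estimates are in Section \ref{sec3}. The two theorems above are proved in Sections \ref{sec4} and \ref{sec5}. Sections \ref{sec6} and \ref{sec7} treat Pfaffian measures and sofic entropy.

\section{Definitions and statements of the results}\label{sec2}

We fix an alphabet $A$ of size $q$, a degree bound $D$ and a number $\eta\ge0$.

\subsection{Spectral independence}
For $S\subset V$ we write $X_S=(X_i)_{i\in S}$. Thus $\mu$ is $\eta$-spectrally independent if \eqref{SI} holds conditionally on every event $\{X_S=x_S\}$ of positive probability, including the case $S=\emptyset$. This property passes to marginals, and to the measures obtained by such conditioning.

For example, let $X$ be the indicator vector of a uniform basis of a matroid, and let $p_i=\mathbb{P}(X_i=1)$. The basis generating polynomial is log-concave on the positive orthant \cite{AOV}. At the all-ones vector this says that $\Var(\sum a_iX_i)\le\sum p_ia_i^2$. The dual matroid gives the same bound with $1-p_i$ in place of $p_i$. Writing $a_i=(1-p_i)a_i+p_ia_i$ and using one bound for each part, we get
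\[\Var\Big(\sum a_iX_i\Big)\le 2\sum p_i(1-p_i)a_i^2.\]
Conditioning amounts to taking a minor, so the measure is $1$-spectrally independent.

The norm $\|\cdot\|$ and the inner product $\langle\cdot,\cdot\rangle$ are those of $L^2(\mu)$, and $\Pi_S$ denotes conditional expectation given $X_S$. Let $\cP_k$ be the linear span of the functions on $A^V$ that depend on at most $k$ sites. We write $S_t$ for a random subset of $V$ that contains each site independently with probability $t$, and is independent of $X$. Unless we say otherwise, $\E$ averages over random subsets only. Mutual information is denoted by $I$. By Pinsker's inequality, if $g$ is a function of $X_W$ with $|g|\le1$ and $U\subset S$, then
\begin{equation}\label{pinsker}
\|\Pi_Sg-\Pi_Ug\|^2\le 2I(X_W;X_S\mid X_U).
\end{equation}

\subsection{Local convergence and random order entropy}
Consider triples $(G,o,\mu)$, where $(G,o)$ is a connected rooted graph with degrees at most $D$ and $\mu$ is a probability measure on $A^{V(G)}$. Let $B_r(o)$ be the ball of radius $r$ around $o$. Two triples are close if, for a large $r$, some rooted isomorphism of their $r$-balls makes the marginals on these balls close. The isomorphism classes of triples form a compact metrizable space.

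A finite pair $(G_n,\mu_n)$ gives a random triple: we choose a uniform root, and keep its component and the marginal on this component. We say that $(G_n,\mu_n)$ \emph{converges locally} to a random triple $(G,o,\mu)$ if these random triples converge in distribution. We write $\av_o$ for the average over $o\in V_n$.

The \emph{random order entropy} $\bar h(G,o,\mu)$ of a random triple is the mean of
\[\int_0^1\E H(X_o\mid X_{S_t\setminus\{o\}})\,dt.\]
This is the quantity $\bar h$ of \cite{Mes}, also known as percolative entropy \cite{AP}. We define $\bar h_R$ in the same way, with $S_t\cap B_R(o)$ in place of $S_t$. Then $\bar h_R$ is continuous under local convergence, and $\bar h_R\downarrow\bar h$ by martingale convergence.

If we order a finite set $V$ by independent uniform labels and apply the chain rule, we get
\begin{equation}\label{chain}
H(\mu)=\sum_{i\in V}\int_0^1\E H(X_i\mid X_{S_t\setminus\{i\}})\,dt.
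\end{equation}
In particular,
\begin{equation}\label{upper}
H(\mu_n)/|V_n|\le\bar h_R(G_n,\mu_n)\quad\text{for every }R.
\end{equation}
So $\bar h$ is always an upper bound for the limiting entropy. The difficulty lies in the lower bound.

\subsection{Tightness}
For $g\in L^2(\mu)$ and $T\subset V$ let
\[\Delta_Tg=\sum_{U\subset T}(-1)^{|T\setminus U|}\Pi_Ug,\qquad\text{so that}\qquad \Pi_Sg=\sum_{T\subset S}\Delta_Tg.\]
For a product measure this is the Hoeffding (or Efron--Stein) decomposition. In general its terms are not orthogonal. We call the sequence $(G_n,\mu_n)$ \emph{tight} if for every $r$ and $k$,
\[\LIM\ \av_o\ \sup_g\sum_{\substack{|T|\le k\\ T\not\subset B_R(o)}}\|\Delta_Tg\|^2=0,\]
where $g$ runs over the functions of $X_{B_r(o)}$ with $|g|\le 1$. Each summand is determined by the marginal on $B_r(o)\cup T$. For example, if $A=\{0,1\}$, then $\|\Delta_{\{j\}}g\|^2=\Cov(g,X_j)^2/\Var X_j$.

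\subsection{Pfaffian measures}
Let $M$ be a real antisymmetric matrix indexed by $V\times\{1,2\}$, with operator norm at most $1$. We call such a matrix a \emph{kernel}. Let $M_T$ be its restriction to $T\times\{1,2\}$, where each $(i,1)$ is immediately followed by $(i,2)$. The \emph{Pfaffian measure} $\mu_M$ on $\{-1,1\}^V$ is determined by
\[\int\prod_{i\in T}x_i\,d\mu_M(x)=\Pf M_T\qquad\text{for all finite }T\subset V.\]
Its existence is standard \cite{Bra}, and is recalled in Lemma \ref{pfcond}. Put $\Omega=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. If $K$ is a real positive contraction, then $M=(2K-I)\otimes\Omega$ gives the determinantal measure of $K$, because $\Pf M_T=\det(2K-I)_T$.

Following \cite{Mes}, a sequence $(G_n,M_n)$ converges locally if for each $r$ the ball $B_r(o)$ around a uniform vertex, together with $(M_n)_{B_r(o)}$, converges in distribution. A sequence of matrices $M_n$ is \emph{tight} if
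\[\LIM\ \av_o\sum_{v\notin B_R(o)}|M_n(o,v)|^2=0,\]
where $|M_n(o,v)|$ is the Euclidean norm of the corresponding $2\times2$ block.

\subsection{Sofic entropy}
We use the version of Ab\'ert and Weiss, as presented in \cite{Mes}. Let $\Gamma$ be a finitely generated group with Cayley graph $G_\Gamma$ and identity $e$. A \emph{sofic approximation} is a sequence of finite labeled Schreier graphs $G_n$ that converges locally to $(G_\Gamma,e)$. Let $\mu$ be an invariant measure on $A^\Gamma$. A measure $\nu$ on $A^{V_n}$ is an \emph{$(\varepsilon,r)$-approximation} of $\mu$ if, at all but $\varepsilon|V_n|$ vertices, the labeled $r$-ball is isomorphic to $B_r(e)$ and the marginals of $\nu$ and $\mu$ on these balls differ by less than $\varepsilon$ in total variation. The sofic entropy is
\[h(\mu)=\inf_{\varepsilon,r}\limsup_{n\to\infty}\sup_\nu\frac{H(\nu)}{|V_n|},\]
where $\nu$ runs over the $(\varepsilon,r)$-approximations on $G_n$.

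\subsection{Our main theorems}
Define
\[J_{n,R}(t)=\av_o\E\big[H(X_o\mid X_{S_t\cap B_R(o)})-H(X_o\mid X_{S_t})\big],\]
where $X$ has law $\mu_n$. This measures what the distant revealed sites add to the nearby ones.

\begin{theorem}\label{main}
Let $(G_n,\mu_n)$ converge locally to $(G,o,\mu)$, and suppose that every $\mu_n$ is $\eta$-spectrally independent. Then the following are equivalent.
\begin{enumerate}[\upshape(i)]
\item $\lim_{n\to\infty}H(\mu_n)/|V_n|=\bar h(G,o,\mu)$.
\item The sequence $(G_n,\mu_n)$ is tight.
\item $\LIM J_{n,R}(t)=0$ for every $t\in(0,1)$.
\item $\LIM J_{n,R}(t)=0$ for some $t\in(0,1)$.
\item For some $t\in(0,1)$ and every $r$,
\[\LIM\ \av_o\E I(X_{B_r(o)};X_{S_t\setminus B_R(o)})=0.\]
\end{enumerate}
\end{theorem}

A measure is a \emph{Markov random field} on a finite graph if for every set $C$, the conditional law of $X_C$ given all other sites depends only on the outer vertex boundary $\partial C$. Hard constraints are allowed.

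\begin{corollary}
Under the assumptions of Theorem \ref{main}, conditions {\upshape(i)--(v)} hold whenever each $\mu_n$ is a Markov random field on $G_n$.
\end{corollary}
\begin{proof}
Choose $t\in(0,1)$ with $D(1-t)<1$. If $o\in S_t$, both entropies in $J_{n,R}(t)$ vanish. Otherwise let $C$ be the component of $o$ in $V_n\setminus S_t$. If $C\subset B_{R-1}(o)$, both entropies equal $H(X_o\mid X_{\partial C})$. The remaining event has probability at most $(D(1-t))^R$. This proves (iv).
\end{proof}

\begin{theorem}\label{maxent}
For $k\ge2$ let
\[\delta=\Big(\frac{2\log k}{k}\Big)^{1/(1+\eta)}\qquad\text{and}\qquad\varepsilon_k=q\,\delta\Big(2+8\log\frac1\delta\Big).\]
Let $\mu$ be an $\eta$-spectrally independent measure on $A^V$. If a probability measure $\nu$ on $A^V$ has the same marginals as $\mu$ on all sets of size at most $k$, then
\[H(\nu)\le H(\mu)+\varepsilon_k|V|.\]
Moreover, $\inf_{W\in\cP_k}\KL(\mu\,\|\,\nu_W)\le\varepsilon_k|V|$, where $\nu_W(x)$ is proportional to $e^{W(x)}$.
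\end{theorem}

If $\nu$ is also $\eta$-spectrally independent, it follows that $|H(\nu)-H(\mu)|\le\varepsilon_k|V|$. The same method gives an algorithm.

\begin{theorem}\label{learn}
Fix $q$, $\eta$ and $\varepsilon\in(0,1)$. There is a randomized algorithm with running time polynomial in $|V|$ that, given independent samples from any $\eta$-spectrally independent measure $\mu$ on $A^V$, finds a measure $\hat\mu$ such that the expectation of $\KL(\mu\,\|\,\hat\mu)$ is at most $\varepsilon|V|$. The measure $\hat\mu$ can be evaluated and sampled in polynomial time.
\end{theorem}

\begin{theorem}\label{pfthm}
Let $M_n$ be a tight sequence of kernels such that $(G_n,M_n)$ converges locally to $(G,o,M)$. Then
\[\lim_{n\to\infty}\frac{H(\mu_{M_n})}{|V_n|}=\bar h(G,o,\mu_M).\]
\end{theorem}

For $M_n=(2K_n-I)\otimes\Omega$ with projections $K_n$, this is the main theorem of \cite{Mes}. The $K_n$ may also be arbitrary positive contractions, so ordinary tightness can replace the p-tightness used in \cite[Section 5]{Mes}.

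\begin{theorem}\label{sofic}
Let $\Gamma$ be a finitely generated sofic group and let $M$ be an invariant kernel on $\Gamma\times\{1,2\}$. Then $h(\mu_M)=\bar h(G_\Gamma,e,\mu_M)$ for every sofic approximation.
\end{theorem}

\subsection{Examples: Why the assumptions are needed}
Let $G_n$ have no edges, and let $\mu_n$ be uniform on a binary linear code of rate $1/2$ whose dual distance tends to infinity. Every marginal of bounded size is eventually uniform. So the sequence is tight and $\bar h=\log2$, while the entropy per site is $\frac12\log2$. Thus Theorems \ref{main} and \ref{maxent} both fail without spectral independence.

Next, split $V$ into blocks of size $k+1$, and let $\mu$ be uniform on the binary configurations with even sum in every block. After any conditioning, each site is correlated with at most one other site, so $\mu$ is $1$-spectrally independent. Its $k$-site marginals are uniform, and its entropy per site is $\frac{k}{k+1}\log2$. Hence for $\eta\ge1$ the error in Theorem \ref{maxent} cannot be smaller than $(\log 2)/(k+1)$. On a graph with no edges, the same example shows that tightness has to be required at every order.

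\section{Conditioning on a random set of sites}\label{sec3}

In this section $V$ is finite and $\mu$ is $\eta$-spectrally independent. We write $S+i$ and $S-i$ for $S\cup\{i\}$ and $S\setminus\{i\}$. For $g\in L^2(\mu)$ and $0<t\le1$ let
\[N_g(t)=\E\|\Pi_{S_t}g\|^2\qquad\text{and}\qquad\ell(t)=\int_t^1\frac{(1-s)^\eta}{s}\,ds.\]
The polynomial $N_g$ is nondecreasing and $N_g(1)=\|g\|^2$. The function $\ell$ is strictly decreasing, $\ell(1)=0$, and $\ell(s)=\log(1/s)+O(1)$ as $s\to0$.

\subsection{Logarithmic convexity}

\begin{lemma}\label{convex}
If $g\ne0$, then $\log N_g(t)$ is a convex function of $\ell(t)$.
\end{lemma}
\begin{proof}
Write $N=N_g$, and note that $N(t)\ge t^{|V|}\|g\|^2>0$. Let $u_S=\Pi_Sg$, $F(S)=\|u_S\|^2$ and
\[w_S=\sum_{i\in S}(u_S-u_{S-i}).\]
Fix $t\in(0,1)$ and let $S=S_t$. Differentiating $N=\E F(S)$, we get
\begin{align*}
tN'&=\E\sum_{i\in S}\big(F(S)-F(S-i)\big)=\E\sum_{i\in S}\|u_S-u_{S-i}\|^2=\E\langle u_S,w_S\rangle,\\
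t^2N''&=\E\sum_{\substack{i,j\in S\\ i\neq j}}\big(F(S)-F(S-i)-F(S-j)+F(S-i-j)\big).
\end{align*}
For distinct $i,j\in S$ and $U=S-i-j$, we have
\begin{multline*}
\langle u_S-u_{S-i},u_S-u_{S-j}\rangle\\=F(S)-F(S-i)-F(S-j)+F(U)+\langle u_{U+i}-u_U,u_{U+j}-u_U\rangle.
\end{multline*}
Therefore
\[\E\|w_S\|^2=tN'+t^2N''+\frac{t^2}{(1-t)^2}\,\E\sum_{\substack{i,j\notin S\\ i\ne j}}\langle u_{S+i}-u_S,u_{S+j}-u_S\rangle.\]
Given $X_S$, the difference $u_{S+i}-u_S$ is a centered function of $X_i$. So by spectral independence the last expectation is at most
\[\eta\,\E\sum_{i\notin S}\|u_{S+i}-u_S\|^2=\eta(1-t)N'.\]
The Cauchy--Schwarz inequality now gives
\[(tN')^2\le N\cdot\E\|w_S\|^2\le N\Big(tN'+t^2N''+\frac{\eta t^2}{1-t}N'\Big).\]
In terms of $\Lambda=tN'/N$, this says that $\Lambda'\ge-\eta\Lambda/(1-t)$. Hence $(1-t)^{-\eta}\Lambda$ is nondecreasing in $t$. This function equals $-d\log N/d\ell$, and $\ell$ is decreasing in $t$, so the lemma follows.
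\end{proof}

\begin{corollary}\label{cor}
Let $g\in L^2(\mu)$, $0<s\le t<1$ and $k\ge0$.
\begin{enumerate}[\upshape(a)]
\item If $\|g\|\le1$, then $N_g(t)\le N_g(s)^{\ell(t)/\ell(s)}$.
\item If $g$ is orthogonal to $\cP_k$, then $N_g(t)\le e^{-(k+1)\ell(t)}\|g\|^2$.
\item $\dist(g,\cP_k)^2\le2\,\E\|g-\Pi_{S_t}g\|^2+2e^{-(k+1)\ell(t)}\|g\|^2$.
\item $0\le N_g'(t)\le\|g\|^2/(t\,\ell(t))$.
\end{enumerate}
\end{corollary}
\begin{proof}
We may assume that $g\neq0$. Part (a) is convexity on the interval $[0,\ell(s)]$.

For (b), let $\|g\|=1$. We have $\Pi_Sg=0$ when $|S|\le k$, so $N_g(s)\le Cs^{k+1}$ for some $C$. Insert this in (a) and let $s\to0$. The constant $C$ disappears in the limit.

For (c), let $f$ be the component of $g$ orthogonal to $\cP_k$. Then
\[\|f\|^2=\langle f,g\rangle=\E\langle f,g-\Pi_{S_t}g\rangle+\E\langle\Pi_{S_t}f,g\rangle.\]
Apply the Cauchy--Schwarz inequality to both terms, and use (b) for $f$.

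For (d), compare the slope of the convex function at $\ell(t)$ with the slope of its chord over $[0,\ell(t)]$. This gives $tN_g'/N_g\le\log(\|g\|^2/N_g)/\ell(t)$. It remains to use that $x\log(y/x)\le y$.
\end{proof}

\subsection{Correlations of bounded order}
Let
\[\Sigma_k(g)=\sum_{|T|\le k}\|\Delta_Tg\|^2.\]
The next proposition is a Taylor estimate for $N_g$ at $0$. Its constants do not depend on $V$ or $\mu$.

\begin{prop}\label{taylor}
Let $g\in L^2(\mu)$ and $k\ge0$.
\begin{enumerate}[\upshape(a)]
\item For $0<t<1$, we have $\Sigma_k(g)\le C(k,\eta,t)\,N_g(t)$.
\item For $0<s\le1/4$, we have $N_g(s)\le C(k,\eta)\big(\Sigma_k(g)+s^{k+1}\|g\|^2\big)$.
\end{enumerate}
\end{prop}

Fix $t\in(0,1)$. An \emph{adapted family} $\phi$ assigns a function $\phi_S$ of $X_S$ to each $S\subset V$. For any family of functions indexed by the subsets of $V$, we put
\[\|\phi\|_t^2=\E\|\phi_{S_t}\|^2\qquad\text{and}\qquad\langle g,\phi\rangle_t=\E\langle g,\phi_{S_t}\rangle.\]
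If $\phi$ is adapted, then
\begin{equation}\label{dual}
|\langle g,\phi\rangle_t|=|\E\langle\Pi_{S_t}g,\phi_{S_t}\rangle|\le N_g(t)^{1/2}\|\phi\|_t.
\end{equation}
We also define
\begin{gather*}
(\partial_T\phi)_S=\sum_{U\subset T}(-1)^{|T\setminus U|}\phi_{(S\setminus T)\cup U},\\
b_T(\phi)=\E\,\Pi_T(\partial_T\phi)_{S_t},\qquad\cE_j(\phi)=\sum_{|T|=j}\|\partial_T\phi\|_t^2.
\end{gather*}
Note that $b_T(\phi)$ is a function of $X_T$, and $\|b_T(\phi)\|\le\|\partial_T\phi\|_t$.

\begin{lemma}\label{poincare}
Every adapted family satisfies
\[\|\phi\|_t^2\le C(k,\eta,t)\Big(\sum_{|T|\le k}\|b_T(\phi)\|^2+\cE_{k+1}(\phi)\Big).\]
\end{lemma}
\begin{proof}
First suppose that $b_\emptyset(\phi)=0$, so that $\bar\phi=\E\phi_{S_t}$ has mean zero. By \eqref{dual} and Corollary \ref{cor}(b) with $k=0$,
\[\|\bar\phi\|^2=\langle\bar\phi,\phi\rangle_t\le e^{-\ell(t)/2}\|\bar\phi\|\,\|\phi\|_t.\]
For each fixed value of $X$, apply the Efron--Stein inequality to the independent indicators of the events $\{i\in S_t\}$. This gives $\|\phi\|_t^2-\|\bar\phi\|^2\le\cE_1(\phi)$. Hence $\|\phi\|_t^2\le\kappa\,\cE_1(\phi)$ with $\kappa=(1-e^{-\ell(t)})^{-1}$. Subtracting a constant, we get
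\[\|\phi\|_t^2\le b_\emptyset(\phi)^2+\kappa\,\cE_1(\phi)\]
for every adapted family.

Given $X_T$, the family $\partial_T\phi$ is adapted for the conditional measure on $A^{V\setminus T}$, which is again $\eta$-spectrally independent. Applying the last inequality to it and averaging over $X_T$, we obtain
\[\|\partial_T\phi\|_t^2\le\|b_T(\phi)\|^2+\kappa\sum_{i\notin T}\|\partial_{T+i}\phi\|_t^2.\]
Thus $\cE_j(\phi)\le\sum_{|T|=j}\|b_T(\phi)\|^2+\kappa(j+1)\cE_{j+1}(\phi)$. Now use this for $j=0,\dots,k$.
\end{proof}

We say that an adapted family has \emph{degree at most $k$} if $\phi_S=\sum_{U\subset S}p_U$, where $p_U$ is a function of $X_U$ and $p_U=0$ for $|U|>k$.

\begin{lemma}\label{appell}
Suppose that a function $\beta_T$ of $X_T$ is given for every $T$ with $|T|\le k$. Then there is an adapted family $\phi$ of degree at most $k$ such that $b_T(\phi)=\beta_T$ for all these $T$. It satisfies $\cE_{k+1}(\phi)=0$ and
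\[\langle g,\phi\rangle_t=\sum_{|T|\le k}t^{|T|}\langle\Delta_Tg,\beta_T\rangle\qquad\text{for all }g\in L^2(\mu).\]
\end{lemma}
\begin{proof}
For a family of degree at most $k$ we have $(\partial_T\phi)_S=\sum_{T\subset U\subset S\cup T}p_U$. So $\cE_{k+1}(\phi)=0$ and
\[b_T(\phi)=\sum_{U\supset T}t^{|U\setminus T|}\Pi_Tp_U.\]
The term with $U=T$ is $p_T$, so we can solve for the $p_T$ by downward induction on $|T|$. Finally,
\[\langle g,\phi\rangle_t=\sum_Ut^{|U|}\langle\Pi_Ug,p_U\rangle=\sum_Ut^{|U|}\sum_{T\subset U}\langle\Delta_Tg,\Pi_Tp_U\rangle=\sum_{|T|\le k}t^{|T|}\langle\Delta_Tg,b_T(\phi)\rangle.\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{taylor}]
For (a), apply Lemma \ref{appell} with $\beta_T=\Delta_Tg$. By \eqref{dual} and Lemma \ref{poincare},
\[t^k\Sigma_k(g)\le\langle g,\phi\rangle_t\le N_g(t)^{1/2}\big(C\,\Sigma_k(g)\big)^{1/2}.\]

For (b), we use the lemmas with $t=1/2$. Let $\phi_S$ be the average of $\Pi_{S'}g$, where $S'$ keeps each element of $S$ independently with probability $2s$. This family is adapted, and $\langle g,\phi\rangle_{1/2}=N_g(s)$. The functions
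\[\chi^s_U(S)=\prod_{i\in U}\frac{1_{i\in S}-s}{\sqrt{s(1-s)}}\]
form an orthonormal basis for the law of $S_s$. So we can write $\Pi_Sg=\sum_Ug_U\chi^s_U(S)$, where $g_U\in L^2(\mu)$ and $\sum_U\|g_U\|^2=N_g(s)$. Put $\sigma=s/(1-s)\le1/3$. Averaging each factor separately, we find that
\[\phi_S=\sum_U\sigma^{|U|/2}g_U\chi_U^{1/2}(S).\]
Since $\binom uj\sigma^u\le(2\sigma)^u\le(2\sigma)^j$ for $u\ge j$, it follows that
\[\cE_j(\phi)=4^j\sum_U\binom{|U|}{j}\sigma^{|U|}\|g_U\|^2\le(8\sigma)^jN_g(s)\le(11s)^jN_g(s).\]
In particular, $\sum_{|T|\le k}\|b_T(\phi)\|^2\le CN_g(s)$. Let $\phi'$ be the family given by Lemma \ref{appell} for $\beta_T=b_T(\phi)$. Then
\[|\langle g,\phi'\rangle_{1/2}|\le C\,\Sigma_k(g)^{1/2}N_g(s)^{1/2}.\]
On the other hand, Lemma \ref{poincare} gives
\[\|\phi-\phi'\|_{1/2}^2\le C\cE_{k+1}(\phi)\le Cs^{k+1}N_g(s).\]
Therefore $N_g(s)\le C\big(\Sigma_k(g)^{1/2}+s^{(k+1)/2}\|g\|\big)N_g(s)^{1/2}$, which proves (b).
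\end{proof}

\section{The proof of Theorem \ref{main}}\label{sec4}

We abbreviate $B_r(o)$ to $B_r$. Let $v_r$ be an upper bound for the size of an $r$-ball that depends only on $D$ and $r$. For $c\in A$ let $f_c$ be the indicator of $\{X_o=c\}$, and put
\[N^R_{f_c}(t)=\E\|\Pi_{S_t\cap B_R}f_c\|^2.\]
This is the function $N_{f_c}$ for the marginal on $B_R$. Let
\[\psi_{n,R}(t)=\av_o\sum_{c\in A}\big(N_{f_c}(t)-N_{f_c}^R(t)\big)=\av_o\sum_{c\in A}\E\|\Pi_{S_t}f_c-\Pi_{S_t\cap B_R}f_c\|^2.\]
By \eqref{pinsker} and the uniform continuity of entropy on the simplex, there is an increasing concave function $\omega$, depending only on $q$, such that $\omega(0+)=0$ and
\begin{equation}\label{psiJ}
\psi_{n,R}(t)\le2qJ_{n,R}(t),\qquad J_{n,R}(t)\le\omega(\psi_{n,R}(t)).
\end{equation}
By Corollary \ref{cor}(d), the functions $N_{f_c}$, $N^R_{f_c}$ and $\psi_{n,R}$ are Lipschitz on each compact subinterval of $(0,1)$, uniformly in $n$, $o$ and $R$.

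The implication (iii)$\Rightarrow$(iv) is trivial. We prove four further statements.

\subsection*{(i)$\Leftrightarrow$(iii)}
By \eqref{chain},
\[\int_0^1\frac{J_{n,R}(t)}{1-t}\,dt=\bar h_R(G_n,\mu_n)-\frac{H(\mu_n)}{|V_n|},\]
and the integrand lies in $[0,\log q]$. In view of \eqref{upper}, condition (i) holds if and only if this integral tends to $0$ when we take $\limsup_n$ and then let $R\to\infty$. Condition (iii) implies this by the reverse Fatou lemma and bounded convergence. Conversely, (i) and \eqref{psiJ} give $\LIM\int_0^1\psi_{n,R}=0$. The functions $\psi_{n,R}$ are nonnegative and uniformly Lipschitz near any given $t$, so $\LIM\psi_{n,R}(t)=0$. Now (iii) follows from \eqref{psiJ}.

\subsection*{(iv)$\Rightarrow$(v)}
Let $t$ be as in (iv), and write $S=S_t$. First we pass from one site to a ball. List the sites of $B_r$ as $a_1,a_2,\dots$, and let $F_j=\{a_1,\dots,a_{j-1}\}$. For $R\ge r$, we have $B_{R-r}(a_j)\subset B_R$. So by the chain rule and the monotonicity of conditional entropy,
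\[I(X_{B_r};X_S\mid X_{S\cap B_R})\le\sum_j\Big(H\big(X_{a_j}\mid X_{(S\cup F_j)\cap B_{R-r}(a_j)}\big)-H\big(X_{a_j}\mid X_{S\cup F_j}\big)\Big).\]
The law of $S\cup F_j$ is at most $t^{-v_r}$ times the law of $S$, and each vertex lies in at most $v_r$ balls of radius $r$. Hence
\begin{equation}\label{ball}
\av_o\E I(X_{B_r};X_S\mid X_{S\cap B_R})\le v_rt^{-v_r}J_{n,R-r}(t).
\end{equation}

For $0<\lambda\le1$ define
\[\gamma(\lambda)=\sup_r\ \LIM\ \av_o\sup_g\big(\E\|\Pi_{S\setminus B_R}g\|^2\big)^{1/2},\]
where $g$ runs over the mean zero functions of $X_{B_r}$ with $|g|\le1$ and $\|g\|\le\lambda$. Clearly $\gamma(\lambda)\le\lambda$.

Take such a function $g$, let $r\le r'\le R$, and put $g'=\E\,\Pi_{S\cap B_{r'}}g$. Then $g'$ is a mean zero function of $X_{B_{r'}}$ with $|g'|\le1$. By Corollary \ref{cor}(b), $\|g'\|\le e^{-\ell(t)/2}\lambda$. The sets $S\cap B_R$ and $S\setminus B_R$ are independent. Therefore $\Pi_{S\setminus B_R}(g-g')$ is the average over $S\cap B_R$ of
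\[\Pi_{S\setminus B_R}\big(\Pi_Sg-\Pi_{S\cap B_{r'}}g\big).\]
By Jensen's inequality and \eqref{pinsker},
\[\E\|\Pi_{S\setminus B_R}(g-g')\|^2\le2\,\E I(X_{B_r};X_S\mid X_{S\cap B_{r'}}).\]
Now let $n\to\infty$, then $R\to\infty$, then $r'\to\infty$. By \eqref{ball} and (iv), the average of the right hand side tends to $0$. This shows that $\gamma(\lambda)\le\gamma(e^{-\ell(t)/2}\lambda)$. Iterating, we get $\gamma(1)=0$.

Apply this to the centered indicators of the at most $q^{v_r}$ configurations on $B_r$. We see that the conditional law of $X_{B_r}$ given $X_{S\setminus B_R}$ is close on average to its unconditional law. By the uniform continuity of entropy, (v) follows.

\subsection*{(v)$\Rightarrow$(ii)}
Let $t$ be as in (v), and fix $r$ and $k\ge1$. Let $W$ and $O$ be disjoint sets of sites, and let $g$ be a function of $X_W$ with $|g|\le1$. For $U\subset W$ and $T\subset O$ put
\[\Delta^U_Tg=\sum_{T'\subset T}(-1)^{|T\setminus T'|}\Pi_{U\cup T'}g.\]
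Apply Proposition \ref{taylor}(a) to the conditional law of $X_O$ given $X_U$ and the function $\Pi_{U\cup O}g-\Pi_Ug$. Averaging over $X_U$ and using \eqref{pinsker}, we get
\[\sum_{\substack{T\subset O\\1\le|T|\le k}}\|\Delta_T^Ug\|^2\le C\,\E\|\Pi_{U\cup(S_t\cap O)}g-\Pi_Ug\|^2\le2C\,\E I(X_W;X_{S_t\cap O}).\]
In the last step we dropped the conditioning on $X_U$, which is allowed because $U\subset W$. For $T_0\subset W$ and $T\subset O$, we have $\Delta_{T_0\cup T}g=\sum_{U\subset T_0}(-1)^{|T_0\setminus U|}\Delta^U_Tg$. Hence
\begin{equation}\label{annulus}
\sum_{\substack{T\subset W\cup O,\ |T|\le k\\T\cap O\ne\emptyset}}\|\Delta_Tg\|^2\le2C\cdot8^{|W|}\,\E I(X_W;X_{S_t\cap O}).
\end{equation}

Given $\varepsilon>0$, use (v) to choose radii $r=R_0<R_1<\dots<R_k$ one after the other, such that for each $j<k$,
\[\limsup_{n\to\infty}\ 2C\cdot8^{v_{R_j}}\av_o\E I(X_{B_{R_j}};X_{S_t\setminus B_{R_{j+1}}})<\varepsilon/k.\]
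A set $T\not\subset B_{R_k}$ of size at most $k$ has at most $k-1$ elements in $B_{R_k}$. So it misses one of the $k$ annuli $B_{R_{j+1}}\setminus B_{R_j}$. It is then counted in \eqref{annulus} for $W=B_{R_j}$ and $O=V_n\setminus B_{R_{j+1}}$. Summing over $j$, we see that the $\limsup$ in the definition of tightness is at most $\varepsilon$ for $R\ge R_k$.

\subsection*{(ii)$\Rightarrow$(iii)}
Fix $t\in(0,1)$, a number $t'$ with $t<t'\le(1+t)/2$, and $c\in A$. Write $f=f_c$ and $S'=S_{t'}$. We obtain $S_t$ from $S'$ by keeping each element with probability $t/t'$. Let
\[g=f-\Pi_{S'\cap B_r}f.\]
For given $o$ and $S'$, this is a function of $X_{B_r}$ with $|g|\le1$. We claim that
\begin{equation}\label{claim}
\lim_{r\to\infty}\limsup_{n\to\infty}\av_o\E\|\Pi_{S_t}g\|^2=0.
\end{equation}

We apply the results of Section \ref{sec3} to the marginal of $\mu_n$ on $S'$ and the function $\tilde g=\Pi_{S'}g$. For $T\subset S'$ we have $\Delta_T\tilde g=\Delta_Tg$. Fix $k$, and let $R\ge r$. We split $\Sigma_k(\tilde g)$ according to whether $T\subset B_R$, and apply Proposition \ref{taylor}(a) to the marginal on $S'\cap B_R$. This gives
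\[\Sigma_k(\tilde g)\le C\|\Pi_{S'\cap B_R}g\|^2+\sum_{\substack{|T|\le k\\T\not\subset B_R}}\|\Delta_Tg\|^2,\]
where $C=C(k,\eta)$. By local convergence the limit $\alpha_R=\lim_n\av_oN_f^R(t')$ exists. It increases to some $\alpha_\infty\le1$ as $R\to\infty$, and
\[\lim_{n\to\infty}\av_o\E\|\Pi_{S'\cap B_R}g\|^2=\alpha_R-\alpha_r.\]
Letting $R\to\infty$ and using tightness, we get
\[\limsup_{n\to\infty}\av_o\E\,\Sigma_k(\tilde g)\le C(\alpha_\infty-\alpha_r).\]

Now let $0<s\le\min(1/4,t/t')$ and $\theta=\ell(t/t')/\ell(s)\le1$. By Corollary \ref{cor}(a), Jensen's inequality and Proposition \ref{taylor}(b),
\[\av_o\E\|\Pi_{S_t}g\|^2=\av_o\E N_{\tilde g}(t/t')\le\Big(C\av_o\E\,\Sigma_k(\tilde g)+Cs^{k+1}\Big)^\theta.\]
Therefore
\[\limsup_{r\to\infty}\limsup_{n\to\infty}\av_o\E\|\Pi_{S_t}g\|^2\le(Cs^{k+1})^{\ell(t/t')/\ell(s)}.\]
As $s\to0$, the right hand side tends to $e^{-(k+1)\ell(t/t')}$. Since $k$ was arbitrary, this proves \eqref{claim}.

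We have $\|\Pi_{S_t}f\|\le\|\Pi_{S'\cap B_r}f\|+\|\Pi_{S_t}g\|$, and both terms on the right are at most $1$. Hence
\[N_f(t)\le N_f^r(t')+3\,\E\|\Pi_{S_t}g\|\le N_f^r(t)+L(t'-t)+3\,\E\|\Pi_{S_t}g\|,\]
where the Lipschitz constant $L$ depends only on $t$ and $\eta$. Summing over $c$ and using \eqref{claim}, we get $\lim_r\limsup_n\psi_{n,r}(t)\le qL(t'-t)$. Let $t'\downarrow t$ and apply \eqref{psiJ}. This proves (iii), and completes the proof of Theorem \ref{main}.\qed

\section{Maximum entropy: The proofs of Theorems \ref{maxent} and \ref{learn}}\label{sec5}

Let $k$ and $\delta$ be as in Theorem \ref{maxent}, and note that $0<\delta<1$. Put $m=\lfloor(k-1)/2\rfloor$, so that $2m+1\le k$ and $m+1\ge k/2$. Since $\ell(1-\delta)\ge\delta^{1+\eta}/(1+\eta)$, we have
\[e^{-(m+1)\ell(1-\delta)}\le k^{-1/(1+\eta)}\le\delta.\]
Let $\cP_m(S)$ be the span of the functions of at most $m$ sites of $S$. Let $S'$ keep each element of $S$ independently with probability $1-\delta$. By Corollary \ref{cor}(c) for the marginal on $S$, every function $g$ of $X_S$ satisfies
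\begin{equation}\label{jackson}
\dist(g,\cP_m(S))^2\le2\,\E\|g-\Pi_{S'}g\|^2+2\delta\|g\|^2.
\end{equation}
We will also use that if $\varphi:[0,1]\to[0,b]$ is measurable, then
\begin{equation}\label{dilate}
\int_0^1\big(\varphi((1-\delta)t)-\varphi(t)\big)\,dt\le\Big(\frac1{1-\delta}-1\Big)\int_0^{1-\delta}\varphi\le\delta b.
\end{equation}

\begin{proof}[Proof of Theorem \ref{maxent}]
We write conditional entropy as an integral of least squares problems. This is the commutative case of Kosaki's variational formula \cite{Kos}.

Fix $i\in V$ and $c\in A$, and let $f$ be the indicator of $\{X_i=c\}$. For $S\subset V-i$ and $s>0$ put
\[\pi_S=\Pi_Sf,\qquad a_s(x)=\frac{x}{x+s},\qquad\Phi_s(S)=\int a_s(\pi_S)\,d\mu.\]
Define $\pi^\nu_S$ and $\Phi_s^\nu(S)$ in the same way using $\nu$. For $0\le x\le1$ we have $0\le a_s(x)\le1/(1+s)$ and
\begin{equation}\label{xlogx}
-x\log x=\int_0^\infty\Big(a_s(x)-\frac{x}{1+s}\Big)\,ds,
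\end{equation}
where the integrand lies between $0$ and $\min(1,s^{-2})$.

For any function $p$ of $X_S$, completing the square gives
\begin{equation}\label{square}
\int\big(f(1-p)^2+sp^2\big)\,d\mu=s\Phi_s(S)+\int(\pi_S+s)\big(p-a_s(\pi_S)\big)^2d\mu.
\end{equation}
The same identity holds for $\nu$. If $p\in\cP_m(S)$, then the integrand on the left belongs to $\cP_k$, so its integral is the same under $\mu$ and $\nu$. Choosing $p$ closest to $a_s(\pi_S)$ in $L^2(\mu)$, we get
\begin{equation}\label{compare}
\Phi_s^\nu(S)-\Phi_s(S)\le\frac{1+s}{s}\dist\big(a_s(\pi_S),\cP_m(S)\big)^2.
\end{equation}

To bound this distance, observe that for $x,y\ge0$,
\[\big(a_s(x)-a_s(y)\big)^2\le\frac{s(x-y)^2}{(x+s)(y+s)^2}=a_s(y)+a_s'(y)(x-y)-a_s(x).\]
Take $x=\pi_S$ and $y=\pi_{S'}$ with $S'\subset S$. The term containing $a_s'$ has mean zero, so
\[\|a_s(\pi_S)-\Pi_{S'}a_s(\pi_S)\|^2\le\|a_s(\pi_S)-a_s(\pi_{S'})\|^2\le\Phi_s(S')-\Phi_s(S).\]
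Let $\varphi(t)=\E\Phi_s(S_t-i)$. By \eqref{compare}, \eqref{jackson} and \eqref{dilate},
\begin{multline*}
\int_0^1\E\big[\Phi_s^\nu(S_t-i)-\Phi_s(S_t-i)\big]\,dt\\
\le\frac{1+s}{s}\Big(2\int_0^1\big(\varphi((1-\delta)t)-\varphi(t)\big)\,dt+\frac{2\delta}{1+s}\Big)\le\frac{4\delta}{s}.
\end{multline*}

We insert this in \eqref{xlogx} for $\delta\le s\le1/\delta$. The terms $x/(1+s)$ cancel, because $f$ has the same mean under both measures. The other values of $s$ contribute at most $2\delta$ under $\nu$ and at least $0$ under $\mu$. Thus, with $S=S_t-i$,
\[\int_0^1\E\Big[\int-\pi_S^\nu\log\pi_S^\nu\,d\nu-\int-\pi_S\log\pi_S\,d\mu\Big]dt\le2\delta+8\delta\log\frac1\delta.\]
Summing over $i$ and $c$ and using \eqref{chain}, we get $H(\nu)-H(\mu)\le\varepsilon_k|V|$.

For the second statement, the Gibbs variational principle gives
\[\KL(\mu\,\|\,\nu_W)=\max_\nu\Big(H(\nu)+\int W\,d\nu-\int W\,d\mu\Big)-H(\mu),\]
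where $\nu$ runs over all probability measures on $A^V$. By the minimax theorem, the infimum over $W\in\cP_k$ can be exchanged with the maximum. The infimum is $-\infty$ unless $\nu$ and $\mu$ have the same marginals on sets of size at most $k$. So the second statement follows from the first.
\end{proof}

\begin{proof}[Proof of Theorem \ref{learn}]
We use the following bound for least squares regression \cite[Theorem 11.3]{GKKW}. Suppose that a response with values in $[0,1]$ is fitted from $L$ independent samples in a linear space $\mathcal F$ of dimension $d$, and the fit is truncated to $[-1,1]$. Then its expected squared $L^2$ distance from the regression function $\pi$ is at most
\[C_0\,d\,\frac{1+\log L}{L}+8\dist(\pi,\mathcal F)^2,\]
where $C_0$ is an absolute constant.

Choose a uniform random order of $V$, and let $S(i)$ be the set of sites before $i$. Let $\pi_i\in\mathbb R^A$ be the conditional law of $X_i$ given $X_{S(i)}$. By \eqref{jackson}, and by \eqref{dilate} for $\varphi(t)=\E\|\Pi_{S_t-i}1_{X_i=c}\|^2$, we have
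\[\E\dist\big(\pi_i(c),\cP_m(S(i))\big)^2\le4\delta.\]
Fit each $\pi_i(c)$ in the space $\cP_m(S(i))$, whose dimension is at most $(1+q|V|)^m$. Project the resulting vector to the probability simplex, and call it $\hat\pi_i$. The projection does not increase the Euclidean distance from $\pi_i$.

Put $\beta=\varepsilon/(4q)$. If $k$ is a large enough constant and $L$ is a large enough polynomial in $|V|$, then $|\hat\pi_i-\pi_i|^2$ has mean at most $\beta^2$. Here the mean is taken over the order, the samples and $X$. Let $\tilde\pi_i(c)=(1-\beta)\hat\pi_i(c)+\beta/q$. Then
\[\KL(\pi_i\,\|\,\tilde\pi_i)\le\sum_c\frac{(\pi_i(c)-\tilde\pi_i(c))^2}{\tilde\pi_i(c)}\le\frac{q}{\beta}\big(2|\hat\pi_i-\pi_i|^2+2\beta^2\big),\]
which has mean at most $4q\beta=\varepsilon$. Let $\hat\mu$ draw the sites in the chosen order with conditional laws $\tilde\pi_i$. The theorem follows from the chain rule for relative entropy.
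\end{proof}

Note that $\int-\log\hat\mu\,d\mu=H(\mu)+\KL(\mu\,\|\,\hat\mu)$, and the integrand lies in $[0,|V|\log(q/\beta)]$. So $H(\mu)/|V|$ can also be estimated to any fixed accuracy in polynomial time, by averaging over fresh samples.

\section{Pfaffian measures: The proof of Theorem \ref{pfthm}}\label{sec6}

Let $M$ be a kernel on a finite set $V$. Single out a site $i$, and write
\[M=\begin{pmatrix}m\Omega&B\\-B^{\top}&M_0\end{pmatrix}.\]
The rows of $M$ have norm at most $1$, so $|m|\le1$, and $B=0$ if $|m|=1$. For $x\in\{-1,1\}$ with $m+x\neq0$ put
\[M^x=M_0-\frac{1}{m+x}B^\top\Omega B.\]
The next lemma is the usual measurement rule for quasi-free states \cite{Bra}.

\begin{lemma}\label{pfcond}
The measure $\mu_M$ exists. The event $\{X_i=x\}$ has probability $(1+xm)/2$. If this is positive, then $M^x$ is a kernel and the conditional law of the other sites is $\mu_{M^x}$. The mean of $M^{X_i}$ is $M_0$.
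\end{lemma}
\begin{proof}
Given a vector $v$, let $u$ solve $(m+x)\Omega u=-Bv$. Then $M(u,v)=(-x\Omega u,M^xv)$. Since $M$ is a contraction and $\Omega$ is orthogonal, $|M^xv|\le|v|$. So $M^x$ is a kernel.

Let $T\subset V-i$. Replacing $m$ by $m+x$ changes $\Pf M_{T+i}$ by $x\Pf M_T$. So the Schur complement formula for Pfaffians, multiplied by $x$, gives
\[\Pf M_T+x\Pf M_{T+i}=(1+xm)\Pf M^x_T.\]
If $m+x=0$, the left hand side vanishes. Now argue by induction on $|V|$. Draw $X_i$ with the stated probabilities, and draw the other sites from $\mu_{M^{X_i}}$. The last identity shows that this measure has the required moments. The last statement is clear if $|m|=1$. Otherwise it follows from $\sum_x\frac{1+xm}{2(m+x)}=\sum_x\frac x2=0$.
\end{proof}

\begin{lemma}\label{pfSI}
Pfaffian measures are $1$-spectrally independent.
\end{lemma}
\begin{proof}
For $j\ne i$ we have $\Cov(X_i,X_j)=-\det M(i,j)$. Therefore
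\[\sum_{j\ne i}|\Cov(X_i,X_j)|\le\frac12\sum_{j\ne i}|M(i,j)|^2\le1-m^2=\Var X_i.\]
Every function on $\{-1,1\}$ is affine, so this implies \eqref{SI} with $\eta=1$. By Lemma \ref{pfcond}, the same holds after conditioning.
\end{proof}

\begin{lemma}\label{algebra}
If $M_n$ is a tight sequence of kernels, then the matrices $Q_n=(I+M_n^2)^{1/2}$ form a tight sequence.
\end{lemma}
\begin{proof}
Write $\|F\|_2^2=|V_n|^{-1}\sum_{u,v}|F(u,v)|^2$. A sequence of matrices with bounded operator norms is tight if and only if it can be approximated arbitrarily well in $\limsup_n\|\cdot\|_2$ by sequences with bounded entries and bounded range. Such approximating sequences have bounded operator norms, because the degrees are bounded.

This class is closed under sums and under uniform limits in operator norm. It is also closed under products. Indeed, in $F_1F_2-F_1'F_2'=(F_1-F_1')F_2+F_1'(F_2-F_2')$ we can choose the approximation $F_1'$ first and $F_2'$ second. Finally, $0\le I+M_n^2\le I$, and the square root is a uniform limit of polynomials on $[0,1]$.
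\end{proof}

\begin{proof}[Proof of Theorem \ref{pfthm}]
The marginal of $\mu_M$ on $T$ is a continuous function of $M_T$, so $(G_n,\mu_{M_n})$ converges locally to $(G,o,\mu_M)$. By Lemma \ref{pfSI}, it is enough to verify condition (v) of Theorem \ref{main}. The argument is modeled on the proof of tail triviality for determinantal measures \cite{lydet}.

Let $\tilde V_n$ consist of two copies of $V_n$, and consider
\[\tilde M=\begin{pmatrix}M_n&Q_n\\-Q_n&-M_n\end{pmatrix}.\]
This matrix is antisymmetric and $\tilde M^2=-I$. So it is a kernel whose rows have norm exactly $1$. Let $X$ have law $\mu_{\tilde M}$. Its marginal on the first copy is $\mu_{M_n}$.

For $r\le R$, let $W$ be the first copy of $B_r(o)$, let $Z$ be the union of the two copies of $B_R(o)$, and let $O=\tilde V_n\setminus Z$. Reveal the sites of $O$ one at a time. By Lemma \ref{pfcond}, the conditional law of $X_Z$ given $X_O$ is $\mu_{M'}$ for a random kernel $M'$ with mean $\tilde M_Z$. The rows of $M'$ have norm at most $1$. So for every index $a\in W\times\{1,2\}$,
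\[\sum_{b\in Z\times\{1,2\}}\Var M'_{ab}\le1-\sum_{b\in Z\times\{1,2\}}\tilde M_{ab}^2=\sum_{b\in O\times\{1,2\}}\tilde M_{ab}^2.\]
Sum this over $a$ and average over $o$. The pairs on the right are at distance more than $R-r$, and each of them is counted at most $v_r$ times. By Lemma \ref{algebra}, the result tends to $0$ as $n\to\infty$ and then $R\to\infty$.

Thus $M'_W$ is close to $\tilde M_W$ on average. Entropy is a uniformly continuous function of a kernel on at most $v_r$ sites, so $\LIM\av_oI(X_W;X_O)=0$. This implies (v) for every $t$.
\end{proof}

\section{Sofic entropy: The proof of Theorem \ref{sofic}}\label{sec7}

If $\nu$ is an $(\varepsilon,R)$-approximation of $\mu_M$, then \eqref{upper} bounds $H(\nu)/|V_n|$ by $\bar h_R(G_\Gamma,e,\mu_M)$ plus an error that tends to $0$ with $\varepsilon$. Hence $h(\mu_M)\le\bar h(G_\Gamma,e,\mu_M)$, as in \cite[Section 6]{Mes}.

For the lower bound, we transfer $M$ to the given sofic approximation $G_n$, in the manner of Lyons and Thom \cite{LT}. For an invariant matrix $F$ on $\Gamma\times\{1,2\}$, put $\|F\|_2^2=\sum_{g\in\Gamma}|F(e,g)|^2$. By Kaplansky's density theorem, the self-adjoint contraction $\sqrt{-1}\,M$ is a strong limit of invariant self-adjoint contractions of finite range. Taking entrywise imaginary parts, we obtain invariant kernels $M^{(j)}$ of finite range $L_j$ with $\|M^{(j)}-M\|_2\to0$.

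Fix $j$. Call a vertex of $G_n$ good if its labeled $L_j$-ball is isomorphic to $B_{L_j}(e)$. If $u$ and $v$ are good, and $v$ corresponds to $g$ under the isomorphism at $u$, put $F_n^{(j)}(u,v)=M^{(j)}(e,g)$. Let all other blocks be zero. The matrices $F_n^{(j)}$ are antisymmetric, their norms are bounded in $n$, and they converge locally to $M^{(j)}$.

By the method of moments, the eigenvalue distribution of $-(F_n^{(j)})^2$ converges to a measure supported on $[0,1]$. Let $\xi(x)=\min(1,x^{-1/2})$, with $\xi(0)=1$. Then
\[M_n^{(j)}=F_n^{(j)}\,\xi\big(-(F_n^{(j)})^2\big)\]
is a kernel, and $\|M_n^{(j)}-F_n^{(j)}\|_2\to0$ as $n\to\infty$. Moreover, $\|F_n^{(j)}-F_n^{(j')}\|_2\to\|M^{(j)}-M^{(j')}\|_2$ for all $j$ and $j'$. So if $j(n)\to\infty$ slowly enough, the kernels $M_n=M_n^{(j(n))}$ satisfy
\[\limsup_{n\to\infty}\|M_n-F_n^{(j)}\|_2\le\|M-M^{(j)}\|_2\qquad\text{for every }j.\]
It follows that $M_n$ is tight and that $(G_n,M_n)$ converges locally to $(G_\Gamma,e,M)$, with the labels respected. In particular, for any $\varepsilon$ and $r$, the measure $\mu_{M_n}$ is an $(\varepsilon,r)$-approximation of $\mu_M$ when $n$ is large. Theorem \ref{pfthm} now gives
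\[h(\mu_M)\ge\lim_{n\to\infty}\frac{H(\mu_{M_n})}{|V_n|}=\bar h(G_\Gamma,e,\mu_M).\]
This completes the proof.\qed

\medskip
The same argument computes the sofic entropy of any invariant process that is the local limit of a tight sequence of $\eta$-spectrally independent measures on the graphs $G_n$. It does not construct such measures for a general process, and we leave the following problem open.

\begin{question}
Let $\mu$ be an invariant process on a finitely generated sofic group, and suppose that all its finite marginals are $\eta$-spectrally independent. Is its sofic entropy equal to its random order entropy for every sofic approximation?
\end{question}

\end{document}
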